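# Linear Systems with Bounded Controls: Recovery Times and Exact Moment Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stabilisable linear system with spectral radius one, centred i.i.d. disturbances and a hard bound on the control. We determine exactly when the $r$th moment of the state can be kept bounded. Besides a finite $r$th moment, the disturbance needs a finite moment of order $(nr+1)/h$ in the $h$th coordinate of each Jordan block of size $n$ on the unit circle. If this condition fails, the state moment tends to infinity under every causal policy. If it holds, a memoryless Lipschitz feedback keeps the moment bounded, however small the control bound $U$ is. For isotropic noise and largest block size $n_*$, mean-square boundedness is attainable exactly when the noise has $2n_*+1$ moments. This disproves the conjecture of Ramponi et al. (2010) that finite variance suffices, and settles the case of non-trivial Jordan blocks. The same boundary holds for output feedback, with no moment condition on the sensor noise. We also obtain the best attainable state tails and show that the optimal quadratic cost is of order $U^{-(4n_*-2)}$ as $U\downarrow0$.

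## 1. Introduction

Actuators saturate, while disturbances are usually modelled as unbounded. The basic model of this conflict is

$$x_{t+1}=Ax_t+Bu_t+w_{t+1},\qquad |u_t|\le U. \tag{1.1}$$

If $A$ is Schur stable, no control is needed to bound the second moment of the state. If unbounded noise excites an exponentially unstable mode, no bounded control can do so (Nair and Evans, 2004; Chatterjee et al., 2012). The remaining case, spectral radius one, contains integrators, undamped oscillators and chains of both.

Ramponi et al. (2010) obtained mean-square boundedness when $A$ is Lyapunov stable, the noise has a bounded fourth moment and $U$ is large enough. They conjectured that a finite variance is enough, with a stationary feedback and any $U>0$. Chatterjee et al. (2012) removed the restriction on $U$ for centred noise, but kept the fourth moment and Lyapunov stability. The latter excludes non-trivial Jordan blocks on the unit circle, including the double integrator. This paper gives a necessary and sufficient condition for every Jordan structure and every moment order.

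**When bounded control fails.** A shock of size $s$ at the input end of a chain of $n$ integrators takes order $s$ steps to undo. During that time the far end of the chain is displaced by order $s^n$. The shock therefore contributes $s^{nr+1}$ to the accumulated $r$th power of the state. Theorem 3.1(i) shows that no policy avoids this cost. The conjectured variance condition is false even for Lyapunov-stable systems, where a third moment is needed. The double integrator needs a fifth.

**When bounded control succeeds.** Theorem 3.1(ii) shows that single shocks are the only obstruction. One explicit feedback attains the boundary for all $r$ at once, including the endpoint. The other two parts of the conjecture, stationarity of the feedback and an arbitrary control bound, are therefore true. They remain true for Jordan blocks of any size.

**Relation to existing work.** The method comes from Livieri and Palmari (2026), who study scalar volatility filters. They count disjoint excursions after a large jump to show that a bounded speed of return costs exactly one moment, and they match this bound by a drift argument. Their count adapts the large-jump argument in Zachary (2004). For random walks, the loss of one moment goes back to Kiefer and Wolfowitz (1956), and the scalar case of our theorem is essentially that result. Pemantle and Rosenthal (1999) give the version for adapted sequences used in the control papers above.

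Two new difficulties arise here. The lower bound must hold for every policy, with excursions whose height and duration scale differently. The upper bound must control several blocks through the same inputs, so that a long excursion in one block does not degrade the others.

Without noise, global stabilisation by bounded feedback is classical (Sussmann et al., 1994; Yang et al., 1997). Our feedback for a single block uses the implicit Lyapunov function of Korobov (1979), in the scheduled low-gain form of Megretski (1996), with the Gramian of Zhou et al. (2008). For white-noise disturbances, Stoorvogel et al. (2004) report that bounded variance can be achieved whenever the noise-free system is globally stabilisable. We claim no priority for that qualitative statement under Gaussian noise. Hokayem et al. (2012) treat output feedback for Lyapunov-stable systems. To our knowledge, no necessary and sufficient condition on the noise has been given before.

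*Table 1. Questions and answers.*

| Question | Earlier results | This paper |
|---|---|---|
| Which noise is admissible for Lyapunov-stable $A$? | Four moments suffice; two conjectured | Three are necessary and sufficient (Corollary 3.2) |
| What about Jordan blocks on the unit circle? | Noise-free and white-noise results | Exact condition for every $r$ (Theorem 3.1) |
| Must the state be observed? | Output feedback for Lyapunov-stable $A$ | Same boundary for every detectable output (Proposition 3.3) |
| How well can the state be regulated? | Boundedness | Optimal orders of tails and cost (Propositions 4.1 and 4.2) |

**Roadmap.** Section 2 introduces the coordinates and the feedback. Section 3 states the moment boundary, and Section 4 treats tails and small control bounds. Section 5 works out the double integrator, and Section 6 concludes. The proofs are in Appendix A.

## 2. Recovery scales and the feedback

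**Notation and terminology.** The Euclidean norm is $|\cdot|$, and $w$ is a generic disturbance. The positive constants $c,C$ may change from line to line and never depend on $t$. The initial state $x_0\in\mathbb R^d$ is deterministic. A policy is *admissible* if $|u_t|\le U$ and there is a filtration $(\mathcal F_t)$ to which $u_t$ and $w_t$ are adapted, with $(w_i)_{i>t}$ independent of $\mathcal F_t$. Randomised and history-dependent policies are included.

**Assumption 2.1.** The matrix $A$ has spectral radius one, and $(A,B)$ is stabilisable. The disturbances are i.i.d., with $\mathsf E|w|<\infty$ and $\mathsf Ew=0$.

### 2.1 Jordan coordinates

A Jordan block $b$ of $A$ is *critical* if its eigenvalue $\lambda_b$ has modulus one. Let $n_b$ be its size and put $n_*=\max_b n_b$. Rescaling a Jordan chain gives vectors $v_{b,1},\dots,v_{b,n_b}\in\mathbb C^d$ with

$$Av_{b,h}=\lambda_b(v_{b,h}+v_{b,h+1}),\qquad v_{b,n_b+1}=0 .$$

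We take the chains real when $\lambda_b$ is real, and in conjugate pairs otherwise. Every $x$ can be written uniquely as $x^{\rm s}+\sum_{b,h}x^b_hv_{b,h}$, with $x^{\rm s}$ in the stable subspace. On the coordinate vector $x^b\in\mathbb C^{n_b}$, the matrix $A$ acts as $\lambda_b(I+N)$, where $Ne_h=e_{h+1}$. For the double integrator, $x^b_1$ is velocity and $x^b_2$ is position.

The *recovery scale* of $y\in\mathbb C^n$ is

$$\tau(y)=\max_{1\le h\le n}|y_h|^{1/h}.$$

It is subadditive and satisfies $\tau(y)\le\max\{1,|y|\}$.

### 2.2 The feedback

Fix a block size $n$. Put $D_s=\operatorname{diag}(s^{-1},\dots,s^{-n})$ and $a(v)=e^{-vN}e_1$, and define

$$Q=\int_0^\infty e^{-v}a(v)a(v)^\top dv,\qquad \Omega=Q^{-1},\qquad \|y\|^2=y^*\Omega y,\qquad K=-e_1^\top\Omega .$$

For $y\ne0$, let $T(y)$ be the solution $s>0$ of $\|D_sy\|=1$, and set $T(0)=0$. For a parameter $R\ge1$, put

$$T_R=\max\{T,R\},\qquad \varphi(y)=KD_{T_R(y)}y .$$

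**Lemma 2.2 (One block).** The function $T$ is well defined. There are $\gamma>0$ and $C<\infty$, depending only on $n$, such that the following hold for all $R\ge1$, $y,\delta\in\mathbb C^n$ and $|\lambda|=1$.

1. We have $\tau/C\le T\le C\tau$ and $T(\lambda y)=T(y)$. Moreover,
$$|T(y+\delta)-T(y)|\le C\tau(\delta),\qquad |T((I+N)y)-T(y)|\le C.$$
2. We have $|\varphi|\le C$, $\varphi(\lambda y)=\lambda\varphi(y)$ and $\varphi(\bar y)=\overline{\varphi(y)}$. Moreover,
$$|\varphi(y+\delta)-\varphi(y)|\le C|\delta|/R,\qquad |\varphi((I+N)y)-\varphi(y)|\le C/R .$$
3. Put $y^+=(I+N)y+e_1\varphi(y)$. Then $|T(y^++\delta)-T(y)|\le C(1+|\delta|)$. If $T(y)\ge R$, then
$$T(y^++\delta)\le T(y)-5\gamma+\operatorname{Re}\{\ell(y)\delta_1\}+C\frac{(1+|\delta|)^2}{T(y)}, \tag{2.1}$$
where $\ell$ is a continuous function on $y\neq0$ with $|\ell|\le C$.

The proof is in Appendix A.2. From now on, $\gamma$ is the smallest of these constants over the critical blocks, and $\varphi_b$ is the function $\varphi$ for size $n_b$.

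By the Hautus test, stabilisability gives $\operatorname{rank}[A-\lambda_bI,\ B]=d$. We can therefore choose vectors $g_b,q_b$ with

$$Bg_b=\lambda_bv_{b,1}+(A-\lambda_bI)q_b, \tag{2.2}$$

real for real blocks and conjugate for conjugate blocks. The feedback is

$$f(x)=\varepsilon\sum_b g_b\,\varphi_b(x^b/\varepsilon),\qquad \varepsilon=c_0U. \tag{2.3}$$

Here $c_0>0$ depends only on $(A,B)$ and is small enough that $|f|\le U$. By Lemma 2.2(2), $f$ is real-valued on $\mathbb R^d$ and globally Lipschitz.

## 3. The moment boundary

For $r>0$, consider the condition

$$\mathsf E|w|^r<\infty\quad\text{and}\quad \mathsf E|w^b_h|^{(n_br+1)/h}<\infty\quad\text{for all critical } b \text{ and } 1\le h\le n_b. \tag{$\mathrm M_r$}$$

Its second part says that $\mathsf E\,\tau(w^b)^{n_br+1}<\infty$ for every critical block.

**Theorem 3.1 (Moments attainable with bounded controls).** Let Assumption 2.1 hold and fix $U>0$.

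(i) If $(\mathrm M_r)$ fails, then $\mathsf E|x_t|^r\to\infty$ for every admissible policy and every $x_0$.

(ii) There is $R_0$, depending only on $A$, $B$, $U$ and the law of $w$, with the following property. If $R\ge R_0$ and $u_t=f(x_t)$, then $\sup_t\mathsf E|x_t|^r<\infty$ for every $x_0$ and every $r$ satisfying $(\mathrm M_r)$.

In particular, $(\mathrm M_r)$ does not depend on the choice of Jordan basis. The boundary depends neither on $U$ nor on the stabilising matrix $B$.

**Corollary 3.2 (Isotropic noise).** The condition $\mathsf E|w|^{n_*r+1}<\infty$ is sufficient for a bounded $r$th moment. It is also necessary if $w$ is rotation invariant or has i.i.d. coordinates. For such noise, mean-square boundedness is attainable if and only if $\mathsf E|w|^{2n_*+1}<\infty$.

*Proof.* Every exponent in $(\mathrm M_r)$ is at most $n_*r+1$, with equality for $h=1$ in a largest block. In the two stated cases, a non-zero linear functional of $w$ has the same finite moments as $|w|$. ∎

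Student-$t_3$ noise has finite variance and an infinite third absolute moment. It is therefore a counterexample to the conjecture of Ramponi et al. (2010), already for $A=B=1$.

**Proof mechanism.** In $m$ steps, the control moves the last coordinate of a block of size $n$ by at most $O(m^n)$. A shock whose recovery scale is a large multiple of $m$ exceeds this amount on at least half of those steps. Counting the possible dates of the latest such shock gives part (i).

For part (ii), Lemma 2.2 makes $T$ decrease at a constant rate, while a shock raises it by at most a multiple of $\tau(w^b)$. Thus $T$ behaves like the workload of a stable queue. Identity (2.2) separates the blocks up to terms $\varphi_b(x^b_{t+1}/\varepsilon)-\lambda_b\varphi_b(x^b_t/\varepsilon)$. These are bounded, and small on average when $R$ is large. Each block is therefore compared with its own queue.

*Table 2. Orders of the noise moments needed for mean-square boundedness.*

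| Block | $h=1$ | $h=2$ | $h=3$ |
|---|---|---|---|
| Critical, size 1 | $3$ | | |
| Critical, size 2 | $5$ | $5/2$ | |
| Critical, size 3 | $7$ | $7/2$ | $7/3$ |

The next two results weaken the information and independence requirements.

**Proposition 3.3 (Output feedback).** Let Assumption 2.1 hold. Suppose that only $o_t=\Gamma x_t+\xi_t$ is observed, where $(A,\Gamma)$ is detectable and the pairs $(w_t,\xi_t)$ are i.i.d. No moment of $\xi_t$ is assumed finite. There is a fixed linear function $\hat x_t$ of the last $d$ outputs and $d-1$ inputs such that, for all large $R$, the policy $u_t=f(\hat x_t)$ has the property in Theorem 3.1(ii).

**Proposition 3.4 (Martingale-difference noise).** Keep the conditions on $(A,B)$. Suppose instead that $\mathsf E[w_{t+1}\mid\mathcal F_t]=0$ and $\mathsf E[|w_{t+1}|^p\mid\mathcal F_t]\le C_w$ for all $t$, where $p>n_*r+1$. For all large $R$, the feedback $u_t=f(x_t)$ gives $\sup_t\mathsf E|x_t|^r<\infty$.

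For Lyapunov-stable systems and $r=2$, any $p>3$ thus replaces the fourth moment in the earlier results for independent centred noise.

## 4. Tails and the cost of a small control bound

The same feedback also attains the best possible order of the state tail.

**Proposition 4.1 (Optimal tails).** Let Assumption 2.1 hold. Suppose that one of the following applies.

(i) The function $\mathsf P(|w|>s)$ is regularly varying with index $-\alpha<-1$, and $\mathsf P(|w^b_1|>s)\ge c\,\mathsf P(|w|>s)$ for large $s$ in some critical block of size $n_*$. In this case put $\Psi(s)=s\,\mathsf P(|w|>s)$.

(ii) The noise is Gaussian with non-singular covariance. In this case put $\Psi(s)=e^{-s}$.

Then, for all large $s$, every admissible policy satisfies
$$\liminf_{t\to\infty}\mathsf P(|x_t|>s)\ge c\,\Psi(Cs^{1/n_*}).$$
For $R\ge R_0$, the feedback (2.3) satisfies
$$\sup_t\mathsf P(|x_t|>s)\le C\,\Psi(cs^{1/n_*}).$$

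The best tail index in case (i) is therefore $(\alpha-1)/n_*$. Although the moment boundary does not depend on $U$, the size of the moments does. Define

$$\mathcal J(U)=\inf_{\text{admissible policies}}\ \limsup_{t\to\infty}\frac1t\sum_{i<t}\mathsf E|x_i|^2 .$$

**Proposition 4.2 (Small control bounds).** Let Assumption 2.1 hold, let $\mathsf E|w|^{2n_*+1}<\infty$, and let $w$ have non-singular covariance. For all small $U$,

$$c\,U^{-(4n_*-2)}\le\mathcal J(U)\le C\,U^{-(4n_*-2)},$$

with constants independent of $U$. The upper bound is attained by (2.3) with $R$ of order $U^{-2}$.

## 5. Illustration: the double integrator

Write $x=(x_1,x_2)$ for velocity and position, so that $A=I+N$ and $B=e_1$. Then
$$\Omega=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad K=(-2,-1),\qquad |\varphi|\le\sqrt2 .$$
Identity (2.2) holds with $g=1$ and $q=0$. Taking $\varepsilon=U/\sqrt2$ gives

$$f(x)=-\frac{2x_1}{S}-\frac{x_2}{S^2},$$

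where $S$ is the larger of $R$ and the positive root $s$ of $2x_1^2s^2+2x_1x_2s+x_2^2=U^2s^4/2$.

Suppose that velocity and position receive Student-$t$ disturbances with $\nu_1,\nu_2>1$ degrees of freedom. Mean-square boundedness is attainable exactly when $\nu_1>5$ and $\nu_2>5/2$. Under non-degenerate Gaussian noise, the best tail is $\exp\{-\Theta(\sqrt s)\}$, and the optimal quadratic cost is of order $U^{-6}$ as $U\downarrow0$.

## 6. Conclusion

For a stabilisable system with spectral radius one, the moments attainable under a control bound are determined by the cost of recovering from one shock. A block of size $n$ multiplies the required moment order by $n$, and the duration of the recovery adds one more. Memory, randomisation and a larger control bound do not move this boundary. Neither does noisy partial observation.

The results identify orders and leave the optimal constants open. They also do not cover exponentially unstable modes driven by bounded noise, where the size of $U$ matters.

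## Appendix A. Proofs

### A.1 The excursion count

**Proposition A.1 (Lower bound for every policy).** Let $b$ be a critical block of size $n$. There is $\Lambda<\infty$ such that every admissible policy satisfies

$$\mathsf P\big(|x^b_{t,n}|\ge m^n\big)\ge\frac m8\,\mathsf P\big(\tau(w^b)\ge\Lambda m\big)\qquad\text{for all integers } t\ge m\ge2n .$$

*Proof.* Write $y_t=x^b_t$, $\omega_t=w^b_t$, $\lambda=\lambda_b$ and $J=\lambda(I+N)$.

*Step 1: decomposition at a given lag.* For $y\in\mathbb C^n$,
$$(J^ky)_n=\lambda^kp_y(k),\qquad p_y(k)=\sum_{h=1}^n\binom{k}{n-h}y_h .$$
Hence $|p_y(k)|\le Cm^{n-1}|y|$ for integers $0\le k\le m$. For $0\le k<m$, iterating (1.1) gives

$$y_{t,n}=\eta_k+\lambda^kp_{\omega_{t-k}}(k)+\sum_{i<k}\lambda^ip_{\omega_{t-i}}(i)+c_k,\qquad |c_k|\le CUm^n. \tag{A.1}$$

Here $\eta_k=(J^{k+1}y_{t-k-1})_n$ is $\mathcal F_{t-k-1}$-measurable, and $c_k$ collects the controls.

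Put $\mu=1+\mathsf E|\omega_1|$. For $0\le k\le m$, let $G_k=\{\sum_{i<k}|\omega_{t-i}|\le2\mu m\}$. Markov's inequality gives $\mathsf P(G_k)\ge1/2$. By (A.1), there is $C_1$ such that

$$|y_{t,n}-\eta_k-\lambda^kp_{\omega_{t-k}}(k)|\le C_1m^n\ \text{ on }G_k,\qquad |y_{t,n}-\eta_k|\le C_1m^n\ \text{ on }G_{k+1}. \tag{A.2}$$

*Step 2: a large shock is visible at half of the lags.* Put $\kappa=2C_1+2$. Suppose that $|p_y(k)|<\kappa m^n$ for more than $m/2$ integers $k\in[0,m)$. Among them choose $n$ whose mutual distances are at least $\lfloor m/(2n)\rfloor\ge m/(4n)$. Lagrange interpolation at these points gives
$$\sup_{[0,m]}|p_y^{(j)}|\le C\kappa m^{n-j},\qquad 0\le j<n .$$
The coordinate $y_{n-j}$ is the $j$th forward difference of $p_y$ at zero, which is an average of $p_y^{(j)}$ over $[0,j]$. Thus $|y_h|\le C\kappa m^h$ for every $h$.

We can therefore choose $\Lambda>2\mu$ with the following property: if $\tau(y)\ge\Lambda m$, then $|p_y(k)|\ge\kappa m^n$ for at least $m/2$ integers $k\in[0,m)$.

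*Step 3: counting disjoint events.* Let $\pi=\mathsf P(|y_{t,n}|\ge m^n)$. Since $\mathsf E\tau(\omega_1)\le\mu$, the claimed lower bound is at most $1/16$. We may thus assume $\pi<1/4$.

The event $G_{k+1}$ is independent of $\eta_k$, so (A.2) gives
$$\mathsf P\big(|\eta_k|\ge(C_1+1)m^n\big)\le2\pi<1/2 .$$
For $0\le k<m$, define

$$E_k=\{|\eta_k|<(C_1+1)m^n\}\cap\{\tau(\omega_{t-k})\ge\Lambda m,\ |p_{\omega_{t-k}}(k)|\ge\kappa m^n\}\cap G_k .$$

The three events in this intersection are independent. By (A.2), $E_k$ implies $|y_{t,n}|\ge m^n$. On $G_k$ we have $\tau(\omega_{t-i})\le2\mu m<\Lambda m$ for all $i<k$, so the events $E_k$ are disjoint. By Step 2,

$$\pi\ge\frac14\sum_{k<m}\mathsf P\big(\tau(\omega_1)\ge\Lambda m,\ |p_{\omega_1}(k)|\ge\kappa m^n\big)\ge\frac m8\,\mathsf P\big(\tau(\omega_1)\ge\Lambda m\big).\qquad∎$$

### A.2 Proof of Lemma 2.2

*Step 1: two matrix inequalities.* The entries of $a(v)$ are the monomials $(-v)^{h-1}/(h-1)!$, so $Q$ is positive definite. Put $H=\operatorname{diag}(1,\dots,n)$. Then $a'=-Na$ and $va'=(H-I)a$. Integrating the derivatives of $e^{-v}aa^\top$ and $ve^{-v}aa^\top$ over $(0,\infty)$ gives

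$$Q+NQ+QN^\top=e_1e_1^\top,\qquad HQ+QH=Q+\int_0^\infty ve^{-v}aa^\top dv\succeq Q .$$

With $F=N+e_1K$, the first identity gives $FQ+QF^\top=-Q-e_1e_1^\top$. Multiplying by $\Omega$ on both sides, we obtain

$$\Omega F+F^\top\Omega\preceq-\Omega,\qquad \Omega H+H\Omega\succeq\Omega. \tag{A.3}$$

*Step 2: the function $T$.* By (A.3), $\frac d{ds}\|D_sy\|^2\le-\|D_sy\|^2/s$. Hence

$$s\mapsto s^{1/2}\|D_sy\|\quad\text{is non-increasing.} \tag{A.4}$$

For $y\ne0$, the norm $\|D_sy\|$ decreases strictly from infinity to zero. Thus $T$ is well defined, and $T(y)\le s$ if and only if $\|D_sy\|\le1$. The implicit function theorem shows that $T$ is smooth away from zero.

Clearly $T(\lambda y)=T(\bar y)=T(y)$. Both $T$ and $\tau$ are divided by $s$ when $y$ is replaced by $D_sy$. Comparing them on the compact set $\{\|y\|=1\}$ gives $\tau/C\le T\le C\tau$.

Let $\delta\neq0$, $s=T(y)$ and $s'=C_2\tau(\delta)$, where $C_2\ge1$. By (A.4) and the definition of $\tau$,
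$$\|D_{s+s'}y\|\le\Big(\frac s{s+s'}\Big)^{1/2}\le1-\frac{s'}{2(s+s')},\qquad \|D_{s+s'}\delta\|\le\frac{C\tau(\delta)}{s+s'} .$$
For $C_2\ge2C$, the two bounds sum to at most one. Hence $T(y+\delta)\le T(y)+C_2\tau(\delta)$. Exchanging $y$ and $y+\delta$ gives the two-sided bound in part 1.

*Step 3: relative perturbations.* In this step we also allow $R=0$ in the definition of $T_R$. Let $s=T_R(y)>0$ and $\eta=\|D_s\delta\|\le1/2$. We claim that

$$(1-\eta)^2\le T_R(y+\delta)/s\le(1+\eta)^2. \tag{A.5}$$

The upper bound follows from $\|D_s(y+\delta)\|\le1+\eta$ and (A.4). The lower bound is trivial if $s=R$. Otherwise $\|D_sy\|=1$, and it follows from $\|D_s(y+\delta)\|\ge1-\eta$ and (A.4).

Since $D_sN=s^{-1}ND_s$, the choice $\delta=Ny$ has $\eta\le C/s$. With $R=0$, (A.5) gives $|T((I+N)y)-T(y)|\le C$ when $T(y)$ is large. For bounded $T(y)$, both terms are bounded. This completes part 1.

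Now let $R\ge1$. The bound on $\varphi$ and its symmetries follow from the definition. With $s'=T_R(y+\delta)$,
$$D_{s'}(y+\delta)-D_sy=D_{s'/s}D_s\delta+(D_{s'/s}-I)D_sy .$$
By (A.5), this gives $|\varphi(y+\delta)-\varphi(y)|\le C\|D_s\delta\|$ when $\eta\le1/2$. For $\eta>1/2$, the same inequality follows from boundedness of $\varphi$. Part 2 follows because $\|D_s\delta\|\le C|\delta|/R$ and $\|D_sNy\|\le C/R$.

*Step 4: the drift.* The first bound in part 3 follows from part 1 and $|\varphi|\le C$. Suppose that $s=T(y)\ge R$, and put $\zeta=D_sy$. Then $\|\zeta\|=1$, $\varphi(y)=K\zeta$ and

$$D_s(y^++\delta)=\zeta+s^{-1}(F\zeta+e_1\delta_1)+O(|\delta|s^{-2}).$$

Implicit differentiation gives
$$dT(\zeta)[\theta]=\frac{2\operatorname{Re}(\zeta^*\Omega\theta)}{\zeta^*(\Omega H+H\Omega)\zeta}.$$
By (A.3), there is $\gamma>0$ with $dT(\zeta)[F\zeta]\le-5\gamma$ whenever $\|\zeta\|=1$. Also $dT(\zeta)[e_1\delta_1]=\operatorname{Re}\{\ell(y)\delta_1\}$ for a bounded continuous $\ell$.

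We have $T(y^++\delta)=s\,T(D_s(y^++\delta))$, and $T$ has bounded first and second derivatives on $\{1/2\le\|\cdot\|\le3/2\}$. Taylor's theorem therefore gives (2.1) when $1+|\delta|\le cs$, for a small constant $c$. If $1+|\delta|>cs$, then $1+|\delta|\le(1+|\delta|)^2/(cs)$, and (2.1) follows from the first bound in part 3 after increasing $C$. ∎

### A.3 Comparison with a random walk

We allow an estimation error, so that one argument covers state and output feedback.

**Proposition A.2 (Upper bound for the feedback).** Let Assumption 2.1 hold. Let $(w_t,\vartheta_t)_{t\ge0}$ be i.i.d. adapted pairs, each independent of the preceding $\sigma$-field, with $0\le\vartheta_t<\infty$. Fix an integer $k\ge0$. Let $u_t=f(\hat x_t)$, where $\hat x_t\in\mathbb R^d$ is adapted and

$$|\hat x^b_t-x^b_t|\le\sum_{j=0}^k\vartheta_{t-j}\qquad\text{for all critical } b\text{ and all } t\ge k .$$

For all large $R$, every $x_0$ and every critical $b$,

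$$\tau(x^b_t)\le C(1+Y_t+M_t),\qquad M_t=\max_{0\le s\le t}\sum_{i=s+1}^t(\beta_i-2\gamma). \tag{A.6}$$

Here $Y_t\ge0$ and $\sup_t\mathsf P(Y_t>y)\le Ce^{-cy}$. The $\beta_i$ are i.i.d., with $0\le\beta_i\le C(1+\tau(w^b_i))$ and $\mathsf E\beta_i\le\gamma$. The threshold for $R$ does not depend on $x_0$.

*Proof.* Dividing the states, estimates, controls and noises by $\varepsilon$, we may assume $\varepsilon=1$. The constants in Steps 1 and 2 depend only on $A$, $B$ and $k$.

*Step 1: separating the blocks.* Put $\varphi_{b,t}=\varphi_b(\hat x^b_t)$ and $z_t=x_t+\sum_bq_b\varphi_{b,t}$. Then $|z_t-x_t|\le C$. By (2.2),

$$z_{t+1}=Az_t+\sum_b\lambda_bv_{b,1}\varphi_{b,t}+\sum_bq_b(\varphi_{b,t+1}-\lambda_b\varphi_{b,t})+w_{t+1}.$$

In the notation of Lemma 2.2(3), the coordinates of block $b$ therefore satisfy

$$z^b_{t+1}=\lambda_b(z^b_t)^++w^b_{t+1}+\varrho_{t+1}, \tag{A.7}$$

where
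$$\varrho_{t+1}=\lambda_be_1\{\varphi_{b,t}-\varphi_b(z^b_t)\}+\sum_{b'}q^b_{b'}(\varphi_{b',t+1}-\lambda_{b'}\varphi_{b',t}).$$

Always $|\varrho_{t+1}|\le C$. For $t\ge k$ and every critical block, Lemma 2.2(2) gives
$$|\varphi_{b,t}-\varphi_b(x^b_t)|\le\frac CR\sum_{j=0}^k\vartheta_{t-j},\qquad |\varphi_b(x^b_t)-\varphi_b(z^b_t)|\le\frac CR .$$
Since $x^b_{t+1}=\lambda_b(I+N)x^b_t+(Bu_t+w_{t+1})^b$, it also gives
$$|\varphi_b(x^b_{t+1})-\lambda_b\varphi_b(x^b_t)|\le\frac CR(1+|w_{t+1}|).$$
Combining these bounds, for $t\ge k$,

$$|\varrho_{t+1}|\le C\min\Big\{1,\ \frac1R\Big(1+|w_{t+1}|+\sum_{j=0}^{k+1}\vartheta_{t+1-j}\Big)\Big\}. \tag{A.8}$$

Put $\chi_i=\min\{1,(1+|w_i|+\vartheta_i)/R\}^{1/d}$. On bounded sets $\tau(\varrho)\le C|\varrho|^{1/d}$, so $\tau(\varrho_{t+1})\le C\sum_{j=0}^{k+1}\chi_{t+1-j}$ for $t\ge k$. Summing, and bounding the boundary terms by a constant, we obtain

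$$\sum_{i=s+1}^t\tau(\varrho_i)\le C+C\sum_{i=s+1}^t\chi_i\qquad\text{for all }0\le s\le t. \tag{A.9}$$

By dominated convergence, $\mathsf E\chi_i\to0$ as $R\to\infty$.

*Step 2: splitting the noise.* For $L\ge1$, write $w_i=w_i'+w_i''$, where
$$w_i'=w_i1_{\{|w_i|\le L\}}-\mathsf E[w1_{\{|w|\le L\}}].$$
Then $w_i'$ is centred and $|w'_i|\le2L$. Because $\mathsf Ew=0$,

$$\tau\big((w_i'')^b\big)\le\tau(w_i^b)1_{\{|w_i|>L\}}+\tau\big(\mathsf E[w^b1_{\{|w|>L\}}]\big).$$

The expectation of the right-hand side tends to zero as $L\to\infty$.

Put $\Theta_t=T(z^b_t)$. By (A.7) and Lemma 2.2(1),

$$\Theta_{t+1}\le T\big((z^b_t)^++\bar\lambda_b(w'_{t+1})^b\big)+\pi_{t+1},\qquad \pi_i=C\tau\big((w_i'')^b\big)+C\tau(\varrho_i). \tag{A.10}$$

By (A.9), there is a constant $C_3$ such that the i.i.d. variables $\beta_i=C_3\{\tau((w_i'')^b)+\chi_i\}$ satisfy
$$\sum_{i=s+1}^t\pi_i\le C+\sum_{i=s+1}^t\beta_i .$$
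Fix $L$ large. Then, for all large $R$, we have $\mathsf E\beta_i\le\gamma$ in every block. The constants below may depend on $L$, $R$ and $x_0$.

*Step 3: a queueing recursion.* Choose $S\ge R$ so large that the last term in (2.1) is at most $\gamma$ whenever $T(y)\ge S$ and $\delta=\bar\lambda_b(w_{t+1}')^b$. Define

$$\mu_{t+1}=1_{\{\Theta_t\ge S\}}\operatorname{Re}\{\ell(z^b_t)\bar\lambda_b(w'_{t+1})^b_1\}.$$

These are martingale differences, bounded by a constant $D$.

If $\Theta_t\ge S$, the first term in (A.10) is at most $\Theta_t-4\gamma+\mu_{t+1}$. If $\Theta_t<S$, it is bounded by a constant, by Lemma 2.2(3). Hence, for some constant $S'\ge S$,

$$\Theta_{t+1}\le\max\{\Theta_t,S'\}-4\gamma+\mu_{t+1}+\pi_{t+1}.$$

Thus $X_t=(\Theta_t-S')_+$ satisfies $X_{t+1}\le(X_t-4\gamma+\mu_{t+1}+\pi_{t+1})_+$. Iteration gives

$$X_t\le X_0+C+Y_t+M_t,\qquad Y_t=\max_{0\le s\le t}\sum_{i=s+1}^t(\mu_i-2\gamma).$$

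By the Azuma–Hoeffding inequality, for $y>0$,
$$\mathsf P(Y_t>y)\le\sum_{j\ge1}\exp\Big\{-\frac{(y+2\gamma j)^2}{2jD^2}\Big\}\le Ce^{-2\gamma y/D^2}.$$
Finally, $\tau(x^b_t)\le C(1+\Theta_t)$, which proves (A.6). ∎

### A.4 Proof of Theorem 3.1

*Part (i).* For $t\ge1$, the state $x_t$ is the sum of $w_t$ and a vector independent of it. If $\mathsf E|w|^r=\infty$, then $\mathsf E|x_t|^r=\infty$.

Otherwise, some critical block of size $n$ has $\mathsf E\tau(w^b)^{nr+1}=\infty$. By Proposition A.1,

$$\mathsf E|x^b_{t,n}|^r\ge\sum_{m=2n}^t\{m^{nr}-(m-1)^{nr}\}\,\mathsf P(|x^b_{t,n}|\ge m^n)\ge c\sum_{m=2n}^tm^{nr}\,\mathsf P\big(\tau(w^b)\ge\Lambda m\big).$$

The last sum tends to infinity with $t$, and $|x_t|\ge c|x^b_{t,n}|$.

*Part (ii).* Apply Proposition A.2 with $\hat x_t=x_t$, $\vartheta_t=0$ and $k=0$, and let $R_0$ be the resulting threshold. Reversing the order of the increments shows that $M_t$ is stochastically dominated by

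$$M=\sup_{j\ge0}\sum_{i=1}^j(\beta_i-2\gamma).$$

We use the following theorem (Kiefer and Wolfowitz, 1956; Asmussen, 2003, Theorem X.2.1). For $p>0$, the supremum of a random walk with negative mean has a finite $p$th moment if the positive part of its increment has a finite $(p+1)$th moment.

Under $(\mathrm M_r)$, this applies with $p=n_br$. Since $|x^b|\le C(1+\tau(x^b))^{n_b}$, (A.6) gives $\sup_t\mathsf E|x^b_t|^r<\infty$.

The controls are bounded, so for some $\theta\in(0,1)$ the stable part satisfies

$$|x^{\rm s}_t|\le C+C\sum_{j<t}\theta^j|w_{t-j}|. \tag{A.11}$$

Its $r$th moment is bounded, by Minkowski's inequality if $r\ge1$ and by subadditivity if $r<1$. ∎

### A.5 Proofs of Propositions 3.3 and 3.4

*Proposition 3.3.* Let $\Pi$ be the real spectral projection onto the critical subspace. Let $\mathcal O$ be the observability matrix with block rows $\Gamma,\Gamma A,\dots,\Gamma A^{d-1}$. By detectability, $\ker\mathcal O$ lies in the stable subspace. Hence $\Pi A^{d-1}=\mathcal E\mathcal O$ for a real matrix $\mathcal E$.

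For $t\ge d-1$, the last $d$ outputs equal $\mathcal Ox_{t-d+1}$ plus a linear function of the intervening inputs and noises. Likewise, $\Pi x_t$ equals $\mathcal E\mathcal Ox_{t-d+1}$ plus such a function. Applying $\mathcal E$ to the outputs and correcting for the known inputs gives an estimate with

$$|\hat x_t-\Pi x_t|\le C\sum_{j=0}^{d-1}(|w_{t-j}|+|\xi_{t-j}|).$$

Set $\hat x_t=0$ for $t<d-1$. Proposition A.2 applies with $k=d-1$ and $\vartheta_t=C(|w_t|+|\xi_t|)$. The proof of Theorem 3.1(ii) then applies unchanged. ∎

*Proposition 3.4.* Repeat the proof of Proposition A.2 with $\vartheta_t=0$, using conditional expectations in the definition of $w_i'$. After the rescaling to $\varepsilon=1$, the centring term has norm at most $CL^{1-p}$. Thus $\beta_i\le\psi(|w_i|)$ for the non-decreasing function

$$\psi(v)=C\big[(1+v)1_{\{v>L\}}+L^{(1-p)/d}+\min\{1,(1+v)/R\}^{1/d}\big].$$

Given $\mathcal F_{i-1}$, the variable $|w_i|$ is stochastically dominated by a variable $V$ with $\mathsf P(V>v)=\min\{1,Cv^{-p}\}$. For large $L$ and $R$ we have $\mathsf E\psi(V)\le\gamma$. Also $\mathsf E\psi(V)^{n_*r+1}<\infty$.

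The recursion $M_{t+1}=(M_t+\beta_{t+1}-2\gamma)_+$ is monotone. By induction, $M_t$ is stochastically dominated by the same recursion driven by i.i.d. copies of $\psi(V)$. The proof of Theorem 3.1(ii) now applies. ∎

### A.6 Proofs of Propositions 4.1 and 4.2

We first record a consequence of (A.1). Take a critical block of size $n=n_*$, and suppose that $w$ has finite non-singular covariance. For $t\ge m\ge2n$, the choice $k=m-1$ gives

$$x^b_{t,n}=\eta_{m-1}+W+c_{m-1},\qquad |c_{m-1}|\le CUm^n,\qquad \mathsf E|W|^2\ge cm^{2n-1}. \tag{A.12}$$

Here $W=\sum_{i<m}\lambda^ip_{\omega_{t-i}}(i)$ is centred and independent of $\eta_{m-1}$. The variance bound holds because the functional $w\mapsto p_{w^b}(i)$ takes the value $\binom i{n-1}$ at $v_{b,1}$. Its summand therefore has variance at least $c\binom i{n-1}^2$.

*Proposition 4.1, lower bounds.* Take $m=\lceil Cs^{1/n_*}\rceil$, with $C$ so large that $|x^b_{t,n}|\ge m^n$ implies $|x_t|>s$. Case (i) follows from Proposition A.1 and $\tau(w^b)\ge|w^b_1|$.

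In case (ii), the real or the imaginary part of $W$ is a centred Gaussian variable with variance at least $cm^{2n-1}$. Conditioning on $\eta_{m-1}$ and using symmetry, (A.12) gives
$$\mathsf P(|x^b_{t,n}|\ge m^n)\ge\mathsf P\big(\mathcal N(0,1)\ge C\sqrt m\big)\ge ce^{-Cm}.$$

*Proposition 4.1, upper bounds.* By (A.6), $|x^b_t|\le C(1+Y_t+M_t)^{n_*}$ in every critical block. It remains to bound the tails of $M$ and of (A.11).

In case (ii), $\beta_i$ has exponential moments and $\mathsf E\beta_i<2\gamma$. Hence $\mathsf Ee^{c(\beta_i-2\gamma)}\le1$ for small $c$, and $\mathsf P(M>y)\le e^{-cy}$. By Jensen's inequality, the right-hand side of (A.11) has a uniformly bounded exponential moment.

In case (i), we have $\beta_i\le C_4(1+|w_i|)$ for some $C_4$. Replace $\beta_i$ by this upper bound on $\{|w_i|>L'\}$, with $L'$ so large that the mean stays below $2\gamma$. This increases $M$ and gives the increments a regularly varying tail.

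For a random walk with negative mean and a regularly varying right tail of index below $-1$, the tail of the supremum is asymptotically a constant multiple of the integrated increment tail (Veraverbeke, 1977; Zachary, 2004). Karamata's theorem then gives $\mathsf P(M>y)\le C\Psi(y)$. Finally, (A.11) has bounded moments of every order below $\alpha$, so its tail is negligible compared with $\Psi(s^{1/n_*})$. ∎

*Proposition 4.2, lower bound.* Since $W$ is centred and independent of $\eta_{m-1}$, (A.12) gives
$$\big(\mathsf E|x^b_{t,n}|^2\big)^{1/2}\ge cm^{n-1/2}-CUm^n\qquad\text{for }t\ge m .$$
Choose $m=\lfloor c'U^{-2}\rfloor$ with $c'$ small. The right-hand side is then at least $cU^{-(2n-1)}$.

*Proposition 4.2, upper bound.* Put $\sigma=1/\varepsilon\ge1$ and multiply the system by $\sigma$, so that the noise becomes $\sigma w$. Use state feedback and the notation of Appendix A.3. All constants below are independent of $\sigma$.

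Fix a critical block and put $\Delta=\Theta_{t+1}-\Theta_t$. Apply Lemma 2.2(3) to (A.7) with $\delta=\bar\lambda_b(\sigma w^b_{t+1}+\varrho_{t+1})$. Together with (A.8), this gives $|\Delta|\le C(1+\sigma|w_{t+1}|)$. On $\{\Theta_t\ge R\}$ it also gives

$$\mathsf E[\Delta\mid\mathcal F_t]\le-5\gamma+C\sigma/R+C\sigma^2/R .$$

Take $R=C_5\sigma^2$, with $C_5$ so large that the right-hand side is at most $-4\gamma$.

Let $p=2n_b+1$ and $Z_t=(\Theta_t-R)_+$. Then $Z_{t+1}\le(Z_t+\Delta)_+$. By Taylor's theorem, for $z\ge0$,
$$(z+\Delta)_+^p\le z^p+pz^{p-1}\Delta+C(z^{p-2}\Delta^2+|\Delta|^p).$$
The linear term vanishes when $\Theta_t<R$, because then $Z_t=0$. Using Young's inequality and $p\le2p-2$, we obtain

$$\mathsf E[Z_{t+1}^p\mid\mathcal F_t]\le Z_t^p-4\gamma pZ_t^{p-1}+C(\sigma^2Z_t^{p-2}+\sigma^p)\le Z_t^p-\gamma Z_t^{p-1}+C\sigma^{2p-2}.$$

All these expectations are finite by induction. Summing over time gives
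$$\limsup_{t\to\infty}\frac1t\sum_{i<t}\mathsf EZ_i^{2n_b}\le C\sigma^{4n_b}.$$

In the original units, $|x^b_t|^2\le C\sigma^{-2}(1+R+Z_t)^{2n_b}$. The block therefore contributes at most $C\sigma^{4n_b-2}$ to the cost. By (A.11), the stable part contributes $O(1)$. Since $\sigma=1/(c_0U)$, the claim follows. ∎
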